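\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\stat}{\Pi_{\mathrm{stat}}}
\def\eps{\varepsilon}

\title{Cluster speeds in the supermarket model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the random walk $\xi(t)$ on $\Z^N$ associated with the
  supermarket model under \emph{join the least weighted queue} (JLW)
  routing. MacPhee, Menshikov and Vachkovskaia showed that the stations
  fall into clusters $C_k$ on which the weighted components of $\xi$
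  have a common speed $V_k$, given by a minimax problem for static
  routing. We prove their theorem with one exchange argument and one
  non-negative supermartingale, which treats all clusters at once. The
  error in the speed is $o(t^{-\eps})$ for every $\eps<1/2$, and this
  range is best possible. The same calculation also gives the growth
  rates of the queue lengths and recurrence in shape.
\end{abstract}

\section{Introduction}
In the supermarket model $N$ stations serve jobs which arrive in several
streams. Each stream has its own neighbourhood of stations, and its jobs
must be sent to one of them. The rule \emph{join the shortest queue}
(JSQ) has been much studied, both for large symmetric systems \cite{VDK}
and for fixed networks, where Foley and McDonald \cite{FMcD} found the
stability condition. If station $j$ is given a weight $w_j>0$ and queue
lengths are compared after weighting, we obtain the rule \emph{join the
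least weighted queue} (JLW).

MacPhee, Menshikov and Vachkovskaia \cite{MMV} removed the reflection at
empty queues and studied the resulting random walk $\xi(t)$ on $\Z^N$.
Their main result \cite[Theorem~4]{MMV} is that, with a polynomial rate
of convergence, $w_j\xi_j(t)/t$ tends to the weighted drift that station
$j$ has under an optimal static policy. The stations sharing a limit
$V_k$ form a cluster $C_k$. Their proof builds the clusters by a flow
decomposition and bounds the spread within a single cluster by a
quadratic form and a dyadic Borel--Cantelli argument. It then finds the
speed of that cluster by conservation of mass, and separates the clusters
by a monotone coupling and an induction on their number. We know of no
other proof.

Our purpose is to give a much shorter one. Let $v$ be the drift vector of
the optimal static policy. Within a neighbourhood, JLW chooses stations
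at which $w_jx_j$ is least, while the static policy chooses stations at
which $w_jv_j$ is least. Hence the difference $w_j(x_j-tv_j)$ is never
larger at the first choice than at the second. It follows that
\[ Q(t,x)=\sum_j w_j(x_j-tv_j)^2 \]
has drift bounded above by a constant, at every state and every time, and
the theorem follows from this bound. There is no need to wait for the
clusters to separate. The whole proof consists of Lemma~\ref{balance} and
Section~\ref{main}. Theorem~\ref{clusters} checks that our clusters are
those of \cite{MMV}, and Theorems~\ref{queues} and~\ref{shape} are
by-products. No result of \cite{MMV} is used.

The ingredients have a long history. Lemma~\ref{balance} is the familiar
local property of a most balanced assignment, see Hajek \cite{H}, and
such assignments are instances of the lexicographic optima of Megiddo
\cite{Me} and Fujishige \cite{F}. Comparing JLW or JSQ with a static
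policy through the fixed quadratic $Q(0,x)$ is how stability is proved in
\cite{MMV} and by Cruise, Jonckheere and Shneer \cite{CJS}. Alanyali and
Hajek \cite{AH} studied fluid limits of least load routing. For the
related MaxWeight policies in overload, linear growth rates were
identified by Shah and Wischik \cite{SW} in a fluid model and by Chan,
Armony and Bambos \cite{CAB} along sample paths. Our drift inequality
amounts to Blackwell's condition \cite{Bl} for approaching the point $v$
(see \cite{WX} for approachability in queueing), and the correction term
that yields a supermartingale is the device of Robbins and Siegmund
\cite{RS}. What we add is the observation that centring the quadratic at
the moving point $tv$ lets these ideas prove the theorem of \cite{MMV},
including its error term, in one step.

\subsection{Model details and notation}
We keep the notation of \cite{MMV} where we can. The set of stations is
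$C_0=\{1,\ldots,N\}$, and station $j$ has service rate $\mu_j$ and weight
$w_j>0$. There are finitely many independent Poisson arrival streams.
Stream $i$ has rate $\lambda_i>0$ and a non-empty neighbourhood
$S_i\subseteq C_0$. We do not assume that the network is connected.

\begin{df}
  A \emph{routing policy} $\pi$ assigns to each state $x\in\Z^N$ and each
  stream $i$ a probability vector $\pi(x,i)$ supported on $S_i$. A policy
  that ignores $x$ is \emph{static}. We then write $\pi(i)$, and $\stat$
  is the set of such policies. A policy $\rho$ is a \emph{JLW policy} if
  \begin{equation}\label{JLW}
    \rho(x,i)_a>0 \quad\Longrightarrow\quad
    w_ax_a\le w_bx_b \ \text{ for all } b\in S_i .
  \end{equation}
\end{df}

In \cite{MMV} ties are broken uniformly, which is one case of
(\ref{JLW}).

Let $e_j$ be the $j$th unit vector. Under $\pi$ the random walk $\xi(t)$
jumps from $x$ to $x+e_j$ at rate $\sum_i\lambda_i\pi(x,i)_j$ and to
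$x-e_j$ at rate $\mu_j$. Its total jump rate is the constant
$\alpha=\sum_i\lambda_i+\sum_j\mu_j$, and the drift rate of component $j$
is
\begin{equation}\label{drift}
  V(j;x,\pi)=\sum_i\lambda_i\pi(x,i)_j-\mu_j ,
\end{equation}
written $V(j;\pi)$ when $\pi$ is static. The queue length process $X(t)$
lives on $\Z_+^N$ and has the same rates, except that the jump to $x-e_j$
is suppressed when $x_j=0$.

\subsection{Results}
We begin with static routing. The policies singled out in \cite{MMV}
minimize first the largest weighted drift rate, then the number of
stations having that rate, then the next largest rate, and so on. This is
a lexicographic order.

\begin{df}\label{minimax}
  The \emph{profile} of $\pi\in\stat$ is the list of the $N$ numbers
  $w_jV(j;\pi)$ in non-increasing order. A static policy is
  \emph{hierarchical minimax} if its profile is lexicographically least.
  Fix such a policy $\pi^*$ and put $v_j=V(j;\pi^*)$. Let
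  $V_1>\cdots>V_K$ be the distinct values of $w_jv_j$. The
  \emph{clusters} are the sets $C_k=\{j: w_jv_j=V_k\}$.
\end{df}

Such a policy exists: $\stat$ is compact and the entries of the profile
are continuous in $\pi$, so they can be minimized one after another.

The clusters can also be described in stages, as in
\cite[Theorem~1]{MMV}. Put $D_k=C_k\cup\cdots\cup C_K$ and $\Pi_0=\stat$.
Let $\Pi_k$ consist of the static policies with $w_jV(j;\pi)=V_n$ for all
$j\in C_n$ and $n\le k$, and write
\[ \calV(C;\Pi')=\min_{\pi\in\Pi'}\max_{j\in C}w_jV(j;\pi). \]

\begin{theo}\label{clusters}
  For $k=1,\ldots,K$,
  \begin{enumerate}[(i)]
  \item $\calV(C_k;\Pi_{k-1})=\calV(D_k;\Pi_{k-1})=V_k$;
  \item if $\pi\in\Pi_{k-1}$ and $w_jV(j;\pi)\le V_k$ for all $j\in C_k$,
    then $\pi\in\Pi_k$.
  \end{enumerate}
  The hierarchical minimax policies are exactly the members of $\Pi_K$.
  In particular $v$, the $C_k$ and the $V_k$ do not depend on the choice
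  of $\pi^*$.
\end{theo}

\begin{rmk}
  In \cite[Theorem~1]{MMV} the $k$th rate is $\calV(D_k;\Pi_{k-1})$ and
  the $k$th cluster is the smallest $C\subseteq D_k$ for which
  $\calV(C;\Pi_{k-1})$ equals that rate. The rates decrease strictly and
  one static policy realizes all of them. Any decomposition with these
  properties is ours. Indeed, suppose the two agree before stage $k$.
  By (i) the $k$th rate is $V_k$ and $|C|\le|C_k|$. The realizing policy
  has weighted rate $V_k$ on $C$ and smaller rates on $D_k\setminus C$,
  so $C\supseteq C_k$ by (ii). Thus $C=C_k$.

  When separate groups of stations happen to have the same rate, a
  smallest $C$ need not be unique. The proof in \cite{MMV} then takes
  the union of these groups, and so does Definition~\ref{minimax}.
\end{rmk}

We now state the main result. It is \cite[Theorem~4]{MMV}, where it is
formulated for sufficiently small $\eps>0$.

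\begin{theo}\label{speeds}
  Let $\xi(t)$ be the random walk under a JLW policy, started from any
  $x_0\in\Z^N$, and let $0<\eps<1/2$. Almost surely there is a finite
  time $t(\eps)$ such that for all $t>t(\eps)$ and all $k$,
  \[ \left|\frac{w_j\xi_j(t)}{t}-V_k\right|<t^{-\eps}
     \quad\text{for each } j\in C_k . \]
\end{theo}

\begin{rmk}
  The statement is false for $\eps=1/2$. The process
  $\sum_j(\xi_j(t)-\xi_j(0)-tv_j)$ is a centred difference of two
  independent Poisson processes, so by the law of the iterated logarithm
  it is almost surely not $O(\sqrt t\,)$.
\end{rmk}

A remark in \cite{MMV} states without proof that the result carries over
to the queue lengths on clusters with $V_k>0$. Our method covers all the
clusters.

\begin{theo}\label{queues}
  Theorem~\ref{speeds} holds for the queue length process $X(t)$, started
  from any $x_0\in\Z_+^N$, with $\max(V_k,0)$ in place of $V_k$.
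\end{theo}

Finally we recover recurrence in shape \cite[Theorem~5]{MMV}, understood
as the return of the weighted differences to a bounded set. For
$\pi\in\stat$ let $G(\pi)$ be the bipartite graph that joins stream $i$
to station $j$ when $\pi(i)_j>0$.

\begin{df}
  A non-empty set $C\subseteq C_k$ is \emph{bonded} if it lies in one
  connected component of $G(\pi)$ for some $\pi\in\Pi_K$. Its
  \emph{spread} at $x$ is $d_C(x)=\max_{j,l\in C}|w_jx_j-w_lx_l|$.
\end{df}

\begin{theo}\label{shape}
  If $C$ is bonded, there is a constant $R$ such that under any JLW
  policy and from any initial state, $\xi$ reaches the set
  $\{x:d_C(x)\le R\}$ in a time of finite mean. Almost surely it visits
  this set at arbitrarily large times.
\end{theo}

\section{Proofs}
\subsection{Preliminaries for Theorems~\ref{clusters} \& \ref{speeds}}
The only property of $\pi^*$ that we need is that it obeys the rule
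(\ref{JLW}) with its own drift vector $v$ in place of the state $x$.

\begin{lem}\label{balance}
  If $\pi^*(i)_b>0$, then $w_bv_b\le w_av_a$ for all $a\in S_i$.
\end{lem}

\begin{proof}
  Suppose that $w_av_a<w_bv_b$ for some $a\in S_i$. Transfer a small
  amount of the probability $\pi^*(i)_b$ from $b$ to $a$. Only the rates
  at $a$ and $b$ change, and afterwards both weighted rates are below
  $\theta=w_bv_b$. So the entries of the profile above $\theta$ are
  unchanged and there is one entry fewer equal to $\theta$. The new
  profile is lexicographically smaller, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{clusters}}
Let $U=C_1\cup\cdots\cup C_k=\{j:w_jv_j\ge V_k\}$. By
Lemma~\ref{balance}, $\pi^*$ sends jobs of stream $i$ into $U$ only if
$S_i\subseteq U$, in which case every policy sends all of them there.
Hence $\sum_{j\in U}(V(j;\pi)-v_j)\ge0$ for every $\pi\in\stat$. For
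$\pi\in\Pi_{k-1}$ the terms with $j\notin C_k$ vanish, leaving
\[ \sum_{j\in C_k}\bigl(V(j;\pi)-v_j\bigr)\ge0 . \]
So either every term is zero and $\pi\in\Pi_k$, or $w_jV(j;\pi)>V_k$ for
some $j\in C_k$. This proves (ii). It also shows that both minima in (i)
are at least $V_k$, and $\pi^*$ attains this value.

A policy in $\Pi_K$ has the same profile as $\pi^*$. Conversely, let
$\pi$ have that profile. If $\pi\in\Pi_{k-1}$, then its weighted rates on
$D_k$ are a rearrangement of those of $\pi^*$. They are therefore at most
$V_k$, and $\pi\in\Pi_k$ by (ii). By induction $\pi\in\Pi_K$. \qed

\subsection{Proof of Theorem~\ref{speeds}}\label{main}
Let $\rho$ be the JLW policy and let $\calA=\partial_t+L$, where $L$ is
the generator of $\xi$. We use two textbook facts \cite{EK}. The first is
Dynkin's formula: if $f(t,x)$ is a polynomial in $x$ whose coefficients
are continuously differentiable in $t\ge s$, then
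$f(t,\xi(t))-\int_s^t\calA f(r,\xi(r))\,dr$, $t\ge s$, is a martingale.
(Integrability holds because $\xi$ makes unit jumps at rate $\alpha$.)
The second is that a non-negative right-continuous supermartingale has an
almost surely finite supremum.

For $t\ge0$ put
\[ Q(t,x)=\sum_jw_j(x_j-tv_j)^2,\qquad y_j=w_j(x_j-tv_j),\qquad
   c=\alpha\max_jw_j . \]
A jump by $\pm e_j$ changes $Q$ by $\pm2y_j+w_j$, and
$\partial_tQ=-2\sum_jy_jv_j$. Therefore, using (\ref{drift}) for both
$\rho$ and $\pi^*$,
\begin{align}
  \calA Q(t,x)&\le c+2\sum_jy_j\bigl(V(j;x,\rho)-v_j\bigr)\nonumber\\
  &=c+2\sum_i\lambda_i\sum_{a,b\in S_i}
     \rho(x,i)_a\,\pi^*(i)_b\,(y_a-y_b).\label{key}
\end{align}
If $\rho(x,i)_a\,\pi^*(i)_b>0$, then $w_ax_a\le w_bx_b$ by (\ref{JLW})
and $w_av_a\ge w_bv_b$ by Lemma~\ref{balance}, so
\begin{equation}\label{sign}
  y_a-y_b=(w_ax_a-w_bx_b)-t(w_av_a-w_bv_b)\le0 .
\end{equation}
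Thus $\calA Q\le c$ everywhere.

Now choose $0<\delta<1-2\eps$ and, for $t\ge1$, let
\[ f(t,x)=t^{-1-\delta}Q(t,x)+\frac c\delta\,t^{-\delta}. \]
Then
\[ \calA f=t^{-1-\delta}(\calA Q-c)-(1+\delta)\,t^{-2-\delta}Q\le0 , \]
so $f(t,\xi(t))$, $t\ge1$, is a non-negative supermartingale. Its
supremum $M$ is almost surely finite, and $Q(t,\xi(t))\le Mt^{1+\delta}$
for all $t\ge1$. For $j\in C_k$ we have $w_jv_j=V_k$, and hence
\[ \left|\frac{w_j\xi_j(t)}{t}-V_k\right|
   \le\frac{\sqrt{w_j\,Q(t,\xi(t))}}{t}
   \le\sqrt{w_jM}\;t^{-(1-\delta)/2}. \]
Since $(1-\delta)/2>\eps$, the right side is less than $t^{-\eps}$ for
all $j$ once $t$ is large enough. \qed

\subsection{Proof of Theorem~\ref{queues}}
Let $u_j=\max(v_j,0)$, so that $w_ju_j=\max(V_k,0)$ for $j\in C_k$.
Define $Q$ and $y$ with $u$ in place of $v$, and define $\calA$ with the
generator of $X$. The drift rate of $X_j$ is
$V(j;x,\rho)+\mu_j1_{\{x_j=0\}}$, so for $x\in\Z_+^N$
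\[ \calA Q\le c+2\sum_jy_j\bigl(V(j;x,\rho)-v_j\bigr)
   +2\sum_{j:\,x_j=0}\mu_jy_j+2\sum_{j:\,v_j<0}v_jy_j . \]
The first sum is non-positive as in (\ref{key}) and (\ref{sign}), because
$w_av_a\ge w_bv_b$ implies $w_au_a\ge w_bu_b$. In the second sum
$y_j=-tw_ju_j\le0$, and in the third $y_j=w_jx_j\ge0$. So again
$\calA Q\le c$, and the last paragraph of Section~\ref{main} applies with
$X$ and $u$ in place of $\xi$ and $v$. \qed

\subsection{Proof of Theorem~\ref{shape}}
By Theorem~\ref{clusters} we may take $\pi^*$ to be the policy for which
$C$ lies in one component of $G(\pi^*)$. For an edge $(i,b)$ of this
graph put $g_{ib}(x)=w_bx_b-\min_{l\in S_i}w_lx_l\ge0$. Let $\kappa>0$ be
the least value of $\lambda_i\pi^*(i)_b$ over the edges. In (\ref{sign})
we in fact have $y_a-y_b\le-g_{ib}(x)$, so (\ref{key}) gives
\[ \calA Q\le c-2\kappa\sum_{\text{edges }(i,b)}g_{ib}(x). \]
If $(i,b)$ and $(i,b')$ are edges, then
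$|w_bx_b-w_{b'}x_{b'}|\le g_{ib}(x)+g_{ib'}(x)$. Adding these bounds
along a self-avoiding path between two stations of $C$ shows that the sum
over edges is at least $d_C(x)$. Hence $\calA Q\le-1$ whenever
$d_C(x)>R$, where $R=(c+1)/(2\kappa)$.

Let $\tau$ be the hitting time of $\{x:d_C(x)\le R\}$. Dynkin's formula
stopped at $t\wedge\tau$, together with $Q\ge0$, gives
$\E(t\wedge\tau)\le Q(0,x_0)$ for all $t$. So $\E\tau\le Q(0,x_0)$. The
last assertion follows from the Markov property at integer times. \qed

\begin{thebibliography}{99}

\bibitem{AH} M.~Alanyali and B.~Hajek, Analysis of simple algorithms for
dynamic load balancing, \emph{Math. Oper. Res.} \textbf{22} (1997),
840--871.

\bibitem{Bl} D.~Blackwell, An analog of the minimax theorem for vector
payoffs, \emph{Pacific J. Math.} \textbf{6} (1956), 1--8.

\bibitem{CAB} C.W.~Chan, M.~Armony and N.~Bambos, Fairness in overloaded
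parallel queues, arXiv:1011.1237.

\bibitem{CJS} J.~Cruise, M.~Jonckheere and S.~Shneer, Stability of JSQ in
queues with general server-job class compatibilities, arXiv:2001.09921.

\bibitem{EK} S.N.~Ethier and T.G.~Kurtz, \emph{Markov Processes:
Characterization and Convergence}, Wiley, 1986, Chapters 2 and 4.

\bibitem{FMcD} R.D.~Foley and D.R.~McDonald, Join the shortest queue:
stability and exact asymptotics, \emph{Ann. Appl. Probab.} \textbf{11}
(2001), 569--607.

\bibitem{F} S.~Fujishige, Lexicographically optimal base of a polymatroid
with respect to a weight vector, \emph{Math. Oper. Res.} \textbf{5}
(1980), 186--196.

\bibitem{H} B.~Hajek, Performance of global load balancing by local
adjustment, \emph{IEEE Trans. Inform. Theory} \textbf{36} (1990),
1398--1414.

\bibitem{MMV} I.~MacPhee, M.V.~Menshikov and M.~Vachkovskaia, Dynamics of
the supermarket model, arXiv:1002.4570 (2010). Published as: Dynamics of
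the non-homogeneous supermarket model, \emph{Stoch. Models} \textbf{28}
(2012), 533--556. Our references and comparisons are to the arXiv
version.

\bibitem{Me} N.~Megiddo, Optimal flows in networks with multiple sources
and sinks, \emph{Math. Programming} \textbf{7} (1974), 97--107.

\bibitem{RS} H.~Robbins and D.~Siegmund, A convergence theorem for non
negative almost supermartingales and some applications, in
\emph{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\bibitem{SW} D.~Shah and D.~Wischik, Fluid models of congestion collapse
in overloaded switched networks, \emph{Queueing Syst.} \textbf{69}
(2011), 121--143.

\bibitem{VDK} N.D.~Vvedenskaya, R.L.~Dobrushin and F.I.~Karpelevich,
Queueing system with selection of the shortest of two queues: an
asymptotic approach, \emph{Probl. Inf. Transm.} \textbf{32} (1996),
15--27.

\bibitem{WX} N.~Walton and K.~Xu, Learning and information in stochastic
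networks and queues, arXiv:2105.08769.

\end{thebibliography}

\end{document}
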